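\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Nmod}{\langle\NN,<,\mathrm{mod}\rangle}
\DeclareMathOperator{\pos}{pos}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[The Cobham--Semenov theorem for substitutions]{The Cobham--Semenov theorem for substitutions and abstract numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durand extended Cobham's theorem to all substitutive sequences. In higher dimension, Semenov's version has been available only for numeration systems in which a finite automaton can add. We prove it for all abstract numeration systems, under an optimal assumption on their growth.

Let two such systems have $\Theta(n^D\alpha^n)$ and $\Theta(n^E\beta^n)$ representations of length at most $n$. Unless $D=E$ and $\alpha^k=\beta^l$ for some $k,l\geq1$, every subset of $\NN^d$ recognizable in both is semilinear, and we determine exactly which semilinear sets occur. Already for $d=1$ this strengthens Durand's theorem.
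\end{abstract}

\maketitle

\section{Introduction}

Cobham showed in 1969 that the sets of integers recognized by finite automata depend strongly on the base, and Semenov carried this over to tuples of integers. A subset of $\NN^d$ is \emph{semilinear} if it is a finite union of sets $v_0+\NN v_1+\cdots+\NN v_t$ with $v_i\in\NN^d$. These are the sets definable in $\langle\NN,+\rangle$ \cite{GS66}. For $d=1$ they are the ultimately periodic sets.

\medskip

{\bf Cobham--Semenov theorem.} \cite{Cob69,Sem77}
{\it Let $p,q\geq2$ be multiplicatively independent integers. The subsets of $\NN^d$ recognizable in both base $p$ and base $q$ are the semilinear sets.}

\medskip

In dimension one, Durand \cite{Dur11} replaced the bases by arbitrary substitutions: a sequence generated by two substitutions with multiplicatively independent dominant eigenvalues $\alpha,\beta>1$ is ultimately periodic. Substitutions correspond to the \emph{abstract numeration systems} of Lecomte and Rigo \cite{LR01,RM02}, in which the integers are represented by the successive words of a regular language.

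In dimension $d\geq2$ much less was known. B\`es \cite{Bes00} treated the linear numeration systems attached to Pisot numbers, and Hieronymi, Manthe and Schulz \cite{HMS24} obtained an analogue for related systems. A theorem of Michaux and Villemaire \cite{MV96} reduces the problem to dimension one as soon as addition is recognizable in both systems. This holds for the systems of Pisot substitutions \cite{CCDO24}, but fails in general \cite{LR01}. To our knowledge, no Cobham--Semenov theorem was known without addition.

We remove this restriction and also weaken the independence assumption. In an abstract numeration system $S$, the number $V_S(n)$ of representations of length at most $n$ satisfies $V_S(n)\asymp n^D\alpha^n$ for some $D\in\NN$ and $\alpha\geq1$. We call $(D,\alpha)$ the \emph{growth type} of $S$. Two systems of types $(D,\alpha)$ and $(E,\beta)$ are \emph{dependent} if
\[
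D=E\quad\text{and}\quad \alpha^k=\beta^l\ \text{ for some integers } k,l\geq1 ,
\]
and \emph{independent} otherwise. We write $\Nmod$ for the integers with their order and a predicate for each arithmetic progression. The sets definable in it form a proper subclass of the semilinear sets. They are also known as the $1$-recognizable sets, see \cite{CLaR12}.

\begin{theo}\label{theo:main}
Let $S$ and $T$ be independent abstract numeration systems and let $d\geq1$. Every subset of $\NN^d$ that is both $S$-recognizable and $T$-recognizable is semilinear. More precisely, the sets recognizable in both systems are exactly
\begin{enumerate}
\item the semilinear sets, if addition is recognizable in both $S$ and $T$;
\item the sets definable in $\Nmod$, otherwise.
\end{enumerate}
In the first case $D=E=0$, and each of $\alpha$, $\beta$ has a power that is a Pisot number.
\end{theo}

Integers greater than $1$ count as Pisot numbers. As a condition on growth types, independence cannot be weakened (Section \ref{subsec:optimal}). Semilinearity persists when each coordinate has its own pair of systems (Theorem \ref{theo:mixed}). For $d=1$ we obtain the following statement, in which the morphisms may be erasing and the growth may be polynomial.

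\begin{theo}\label{theo:one}
Let $x=\phi(\sigma^\omega(a))=\psi(\tau^\omega(b))$ be an infinite sequence, with
\[
|\phi\sigma^n(a)|\asymp n^D\alpha^n\quad\text{and}\quad|\psi\tau^n(b)|\asymp n^E\beta^n .
\]
If $x$ is not ultimately periodic, then $D=E$ and $\alpha^k=\beta^l$ for some $k,l\geq1$.
\end{theo}

For $\alpha,\beta>1$ the relation $\alpha^k=\beta^l$ is Durand's theorem, which we use; see \cite{CLR16} for erasing morphisms. The new conclusion is $D=E$. Growth types were first compared in this way by Durand and Rigo \cite{DR09}. They settled the case where exactly one of $\alpha,\beta$ equals $1$. For $\alpha,\beta>1$ and $D\neq E$ they proved that recurrent factors occur with bounded gaps, and they left the case $\alpha=\beta=1$ open. Polynomial growth without the morphisms $\phi,\psi$ was treated in \cite{DK09}, and uniformly recurrent sequences generated by growing substitutions in \cite{Dur13}.

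The passage to higher dimension rests on a dichotomy. Either the sets recognizable in both systems are all definable in $\Nmod$, or they include the graph of a function $f(t)=\lambda t+O(1)$ with $\lambda>1$. The main point is that one such function forces addition to be recognizable (Proposition \ref{prop:addition}).

Cobham's theorem has recently been developed in other directions. For integer bases there are a density version \cite{BK20}, a finitary version \cite{BKK21} and an undecidability version \cite{HS22}. For bases in orders of number fields, see \cite{CS26}. We neither use nor extend these results.

\section{Words, morphisms and numeration systems}

\subsection{Words and sequences}

A factor of a sequence $x$ is \emph{recurrent} if it occurs infinitely often. It occurs \emph{with bounded gaps} if every long enough factor of $x$ contains it. If all factors do so, $x$ is \emph{uniformly recurrent}. A morphism $\sigma:A^*\to A^*$ is \emph{prolongable} on $a$ if $\sigma(a)$ begins with $a$ and $|\sigma^n(a)|\to\infty$. The words $\sigma^n(a)$ then converge to a sequence $\sigma^\omega(a)$. An infinite image $\phi(\sigma^\omega(a))$ under a morphism is called \emph{morphic}.

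\subsection{Recognizable sets}

An \emph{abstract numeration system} $S$ is given by an infinite regular language $L$ over an ordered alphabet $\Sigma$. We order $L$ genealogically (by length, then lexicographically) and represent $t\in\NN$ by its $(t+1)$-th word, whose length is denoted $|t|_S$. Let $\#$ be a new digit, smaller than all others. The words of $\#^*L$ are the \emph{padded representations}. Those of length $n$ represent, in lexicographic order, the integers $0,\dots,V_S(n)-1$.

A set $X\subset\NN^d$ is \emph{$S$-recognizable} if the $d$-tuples of padded representations of equal length of its elements form a regular language over $(\Sigma\cup\{\#\})^d$. A function is recognizable if its graph is. A sequence $x$ over a finite alphabet is \emph{$S$-automatic} if all sets $\{t: x_t=b\}$ are $S$-recognizable. We use three standard facts.

\begin{enumerate}
\item[(R1)] A relation that is first-order definable from recognizable relations is recognizable (see \cite{BHMV94}). This also holds when different variables are written in different systems.
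\item[(R2)] The order and all arithmetic progressions are $S$-recognizable \cite{LR01}. Hence so is every set definable in $\Nmod$.
\item[(R3)] If $f:\NN\to\NN$ is $S$-recognizable, then $|f(t)|_S\leq|t|_S+O(1)$. Otherwise pumping would give a second value of $f(t)$.
\end{enumerate}

\subsection{Growth type and stable automata}\label{subsec:stable}

Reading padded representations by blocks of $p$ digits, with $\#^p$ as padding symbol, gives a system $S^{(p)}$. It has the same recognizable sets as $S$, and $V_{S^{(p)}}(n)=V_S(pn)$. We call this operation \emph{grouping}.

Our automata are deterministic, complete and accessible. An automaton is \emph{stable} if the existence of a path of length $n$ between two given states does not depend on $n\geq1$. Every Boolean matrix has an idempotent power, so a suitable grouping makes any finite family of automata stable.

In a stable automaton, let $u_q(n)$ be the number of words of length $n$ accepted from the state $q$. We say that $q$ is \emph{live} if $u_q(n)>0$ for one, hence every, $n\geq1$. A \emph{component} is a strongly connected component of live states containing an edge. Its matrix is positive, and we call its dominant eigenvalue the eigenvalue of the component. The next result is classical, see \cite{SS78}, \cite[Section 4.1]{DR09} and \cite[Section 2]{CLR16}.

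\begin{prop}\label{prop:growth}
If $q$ is live, then $u_q(n)\sim c\,n^{e}\theta^n$ with $c>0$. Here $\theta\geq1$ is the largest eigenvalue of a component accessible from $q$, and $e+1$ is the largest number of components of eigenvalue $\theta$ met by a path from $q$. If $\theta=1$, then $u_q$ is ultimately a polynomial.
\end{prop}

By grouping, it follows that if the number of words of length $n$ in a regular language is unbounded, then it is strictly increasing along some arithmetic progression. As $V_S$ is non-decreasing, it also follows that $S$ has a growth type $(D,\alpha)$. That of $S^{(p)}$ is $(D,\alpha^p)$, so grouping preserves dependence.

Now let $\mathcal A$ be a stable automaton accepting $\#^*L$, with a loop labelled $\#$ on its initial state $q_0$. Let $q(w)$ be the state reached by the word $w$, and call $w$ live if $q(w)$ is. Put $G(n)=n^D\alpha^n$. Since $u_{q_0}=V_S$, the ratio $u_q(n)/G(n)$ converges for every state $q$. We call $q$ \emph{maximal} if the limit is positive.

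The integers having a padded representation $ws$ with $|s|=n$ form an interval
\[
I(w,n)=\bigl[\pos(w,n),\ \pos(w,n)+u_{q(w)}(n)\bigr),
\]
where $\pos(w,n)$ counts the words of $\#^*L$ of length $|w|+n$ whose prefix of length $|w|$ is smaller than $w$. This number does not change when $w$ is replaced by $\#w$. We have
\begin{equation}\label{eq:concat}
\pos(wv,n)=\pos(w,n+|v|)+\sum_{v'<v,\ |v'|=|v|}u_{q(wv')}(n),
\end{equation}
and therefore, if $w$ has digits $w_1,\dots,w_k$,
\begin{equation}\label{eq:digits}
\pos(w,n)=\sum_{j=1}^k\ \sum_{c<w_j}u_{q(w_1\cdots w_{j-1}c)}(n+k-j).
\end{equation}

\subsection{Substitutions and numeration systems}\label{subsec:dictionary}

We recall the correspondence of \cite{RM02} in a form that keeps track of growth.

Let $x=\phi(\sigma^\omega(a))$. Consider the graph with an edge labelled $i$ from each letter $q$ to the $(i+1)$-th letter of $\sigma(q)$, and an edge labelled $i'$ from $q$ to a terminal vertex carrying the $(i+1)$-th letter of $\phi(q)$. Order the digits by $0<1<\cdots<0'<1'<\cdots$. The paths of length $n+1$ from $a$ to a terminal vertex list, in lexicographic order, the letters of $\phi\sigma^n(a)$. Let $L$ be the set of labels of all such paths that do not begin with $0$. For the resulting system $S$, the sequence $x$ is $S$-automatic and $V_S(n+1)=|\phi\sigma^n(a)|$.

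Conversely, let $x$ be $S$-automatic. After grouping, choose $\mathcal A$ as above so that the final state reached by a representation of $t$ determines $x_t$. For a live state $q$, let $\sigma(q)$ list the live successors of $q$, and let $\phi(q)$ list the letters attached to its final successors, both in the order of the digits. Then $\sigma$ and $\phi$ are non-erasing, and
\begin{equation}\label{eq:normal}
x=\phi(\sigma^\omega(q_0)),\qquad |\phi\sigma^n(q)|=u_q(n+1).
\end{equation}
Every live state occurs in $\sigma^\omega(q_0)$, and the dominant eigenvalue of $\sigma$ is $\alpha$.

\section{Proof of Theorem \ref{theo:one}}

\subsection{Known results used in the proof}

\begin{theo}[{\cite{Dur11}; see also \cite[Theorem 1]{CLR16}}]\label{theo:durand}
Let $\sigma$ and $\tau$ be prolongable on $a$ and $b$, with all their letters occurring in $\sigma^\omega(a)$ and $\tau^\omega(b)$ respectively. Suppose that their dominant eigenvalues are multiplicatively independent and greater than $1$. If $\phi$ and $\psi$ are non-erasing and $\phi(\sigma^\omega(a))=\psi(\tau^\omega(b))$, then this sequence is ultimately periodic.
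\end{theo}

\begin{theo}[{\cite[Theorem 3]{Dur13} and \cite[Theorem 4.5]{Dur98}}]\label{theo:lr}
If $y$ is morphic and uniformly recurrent, there is an integer $K$ such that each factor $w$ of $y$ occurs in every factor of $y$ of length $K|w|$.
\end{theo}

\subsection{Unbounded gaps}

Let $Z\subset\NN$ be infinite. For $z\in Z$, let $z^+$ be the next element of $Z$, and call $z^+-z$ a \emph{gap}. We record where each gap is first seen:
\[
R(Z)=\{z\in Z:\ z^+-z\neq y^+-y\ \text{ for all } y\in Z,\ y<z\}.
\]
This set does not refer to any numeration system, yet it detects the growth type. That first occurrences in a morphic sequence are confined to a few places at each scale is an idea familiar from Lempel--Ziv factorizations \cite{CI07}.

\begin{lemma}\label{lemma:gaps}
Let $S$ have type $(D,\alpha)$, and let $Z$ be an infinite $S$-recognizable set with unbounded gaps.
\begin{enumerate}
\item The set $R(Z)$ has a bounded number of elements of each length. For some $\delta>0$ and all large $n$, it has at least $\delta n$ elements of length at most $n$.
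\item If $\alpha>1$, there is a finite set $F\subset\mathbb R$ such that the distance from $\log z-D\log\log z$ to $F+\ZZ\log\alpha$ tends to $0$ as $z\to\infty$ in $R(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions pass from $S^{(p)}$ to $S$. So we may take a stable automaton $\mathcal A$ whose final states also determine membership in $Z$.

Let $z\in R(Z)$. Write $z$ and $z^+$ with $|z^+|_S$ digits, as $ucs$ and $uc's'$, where $c<c'$ are digits. The word $u$ does not begin with $\#$. Suppose that a genealogically smaller word $u'$, not beginning with $\#$, satisfied $q(u')=q(u)$. Then $u'cs$ and $u'c's'$ would represent an earlier pair of consecutive elements of $Z$ with the same gap, which is impossible. Hence $u$ is determined by $q(u)$, and $v=uc$ lies in a finite set $U$. Moreover $z=z_v(n)$, where $n=|s|$ and $z_v(n)$ denotes the largest element of $Z\cap I(v,n)$.

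We have $|z_v(n)|_S=n+O(1)$. This is clear if $v\neq\#$. For $v=\#$ it holds because the lengths of the words of an infinite regular language form a set with bounded gaps. This proves the upper bound in (1).

For $v=uc\in U$, consider the words of $\#^*L$ that lie strictly between two words $ucs$ and $uc's'$ of their own length, where $c'>c$ and these two words represent consecutive elements of $Z$. They form a regular language, since the definition is first-order in regular languages, the lexicographic order and equality of lengths. The number of its words of length $m$ is either $0$, or one less than a gap between elements of length at most $m$. Every gap arises in this way. So for some $v$ this number is unbounded, hence strictly increasing along an arithmetic progression. This gives the lower bound in (1).

Let $\alpha>1$. We may discard the finitely many $z$ for which $n=0$, and fix $v$ such that $z_v(n)$ exists for one, hence every, $n\geq1$. Define $c_1,c_2,\dots$ inductively: $c_j$ is the largest digit such that $vc_1\cdots c_j$ can be extended by a non-empty word to a representation of an element of $Z$. By stability, $z_v(n)\in I(vc_1\cdots c_{n-1},1)$. Thus \eqref{eq:concat} gives
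\[
z_v(n)=\pos(v,n)+\sum_{j=1}^{n-1}\ \sum_{c<c_j}u_{q(vc_1\cdots c_{j-1}c)}(n-j)+O(1).
\]
After division by $G(n)$, each term converges as $n\to\infty$, and the $j$-th term of the sum is $O(\alpha^{-j})$ uniformly in $n$. Hence $z_v(n)/G(n)$ has a limit $\gamma_v$, which is positive because $|z_v(n)|_S=n+O(1)$. For $z=z_v(n)$ we obtain
\[
\log z-D\log\log z=n\log\alpha+\log\gamma_v-D\log\log\alpha+o(1).\qedhere
\]
\end{proof}

\subsection{Bounded gaps}

The counting argument that ends the next proof is adapted from Durand \cite{Dur11,Dur13}.

\begin{lemma}\label{lemma:bounded}
Let $S$ have type $(D,\alpha)$ and let $x$ be $S$-automatic and not ultimately periodic. If every recurrent factor of $x$ occurs with bounded gaps, then $\alpha>1$ and $D=0$.
\end{lemma}

\begin{proof}
Write $x$ as in \eqref{eq:normal}, and let $\mathcal L$ be its set of recurrent factors. We start from the following observation.
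\begin{enumerate}
\item[(P)] No word with period $h\geq1$ contains all words of $\mathcal L$ of length $h+1$.
\end{enumerate}
Otherwise each of these words would begin and end with the same letter, and $x_t=x_{t+h}$ for all large $t$. In particular, the factors of $x$ with a given period have bounded length.

Suppose $\alpha=1$. Every component is then a single loop. Among the letters $q$ with $|\sigma^n(q)|$ unbounded, choose one that is minimal for accessibility. Then $\sigma(q)=vqv'$, where $vv'$ is non-empty and $|\sigma^n(vv')|$ is bounded. The sequences of words $\sigma^n(v)$ and $\sigma^n(v')$ are thus ultimately periodic in $n$. Since
\[
\sigma^n(q)=\sigma^{n-1}(v)\cdots\sigma(v)\,v\,q\,v'\sigma(v')\cdots\sigma^{n-1}(v'),
\]
$x$ has arbitrarily long factors with a fixed period. This contradiction shows that $\alpha>1$.

Suppose $D\geq1$. Take a path through $D+1$ components of eigenvalue $\alpha$, a letter $a$ in the first and a letter $b$ in the last. Then $a$ is maximal, no letter accessible from $b$ is maximal, and $|\sigma^n(b)|\to\infty$. By stability $\sigma(a)$ contains $a$ and $b$. The number of occurrences of $a$ in $\sigma^n(a)$ tends to infinity. So $a$ is recurrent in $\sigma^\omega(q_0)$, and every $\phi\sigma^n(a)$ belongs to $\mathcal L$.

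Fix $j$ such that $\sigma^j(a)$ contains $a$ at least three times, and write $\sigma^j(a)=vav'$ with $v'$ non-empty. The sequence $y=\phi(a\,v'\sigma^j(v')\sigma^{2j}(v')\cdots)$ is morphic and all its factors lie in $\mathcal L$. By hypothesis it is therefore uniformly recurrent, with set of factors $\mathcal L$. Let $K$ be given by Theorem \ref{theo:lr}. By (P), a word $w\in\mathcal L$ with period $h$ satisfies $|w|<K(h+1)$. Hence two occurrences of $w$ in any word are at least $|w|/2K$ apart.

The word $\sigma^{j+n}(a)$ contains three disjoint copies of $\sigma^n(a)$. The middle one contains $\sigma^{n-1}(b)$, and the outer ones contain $a$. So the words $\sigma^n(a)$ have factors $a_1ra_2$, where $a_1,a_2$ are maximal letters and $r$ is an arbitrarily long word of non-maximal letters. By Dickson's lemma we can fix $a_1,a_2$ and find such words $r_1,r_2,\dots$ whose vectors of letter counts are strictly increasing. For each $n$, the words
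\[
W_i=\phi\sigma^n(a_1r_ia_2)\in\mathcal L
\]
then have pairwise distinct lengths.

Fix $m$. For large $n$ the words $W_1,\dots,W_m$ have length at most $CG(n)$, where $C$ does not depend on $m$. So they all occur in one word $W\in\mathcal L$ of length $K\lceil CG(n)\rceil$. The words $\phi\sigma^n(a_1)$ and $\phi\sigma^n(a_2)$ have lengths $\asymp G(n)$, so each has at most $C'$ occurrences in $W$, with $C'$ independent of $m$. Each $|W_i|$ is determined by a pair of such occurrences. Thus $m\leq C'^2$ for every $m$, which is absurd.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{theo:one}]
By Section \ref{subsec:dictionary} it suffices to prove the following: if $x$ is $S$-automatic, $T$-automatic and not ultimately periodic, then $S$ and $T$ are dependent. When $\alpha,\beta>1$, Theorem \ref{theo:durand} and \eqref{eq:normal} give $\alpha^k=\beta^l$ for some $k,l\geq1$.

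If all recurrent factors of $x$ occur with bounded gaps, Lemma \ref{lemma:bounded} gives $\alpha,\beta>1$ and $D=E=0$, and we are done.

Otherwise, let $Z$ be the set of occurrences of a recurrent factor with unbounded gaps. It is recognizable in both systems by (R1). Counting the elements of $R(Z)$ below $N$ with Lemma \ref{lemma:gaps}(1), we get $|N|_S\asymp|N|_T$. Now $|N|_S\asymp\log N$ if $\alpha>1$, and $|N|_S\asymp N^{1/D}$ if $\alpha=1$. So either $\alpha=\beta=1$ and $D=E$, or $\alpha,\beta>1$.

In the second case $\log\alpha$ and $\log\beta$ are integer multiples of some $h>0$. Subtracting the two instances of Lemma \ref{lemma:gaps}(2), we see that $(D-E)\log\log z$ approaches a finite union of cosets of $h\ZZ$ as $z\to\infty$ in $R(Z)$. Suppose $D\neq E$. Since $\log\log z=\log|z|_S+\log\log\alpha+o(1)$, the number $\log|z|_S$ approaches a discrete periodic set $\Lambda\subset\mathbb R$. The integers whose logarithm is within $\varepsilon$ of $\Lambda$ have upper density $O(\varepsilon)$. So the lengths of the elements of $R(Z)$ form a set of density zero, contrary to Lemma \ref{lemma:gaps}(1).
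\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\subsection{Reduction of the problem}

Systems with addition are handled by the following result.

\begin{theo}[\cite{MV96}]\label{theo:MV}
A set $X\subset\NN^d$ is semilinear if and only if every subset of $\NN$ definable in $\langle\NN,+,X\rangle$ is ultimately periodic.
\end{theo}

Without addition we have a counterpart, in which one more condition is needed. Milchior \cite{Mil17} has given characterizations of this kind for $\Nmod$. We include a direct proof.

\begin{prop}\label{prop:order}
Let $\mathcal M$ be an expansion of $\langle\NN,<\rangle$. Suppose that every definable subset of $\NN$ is ultimately periodic, and that every definable non-decreasing function satisfies $f(t)\leq t+O(1)$. Then every set definable in $\mathcal M$ is definable in $\Nmod$.
\end{prop}

\begin{proof}
Let $X\subset\NN^d$ be definable. For $a\in[0,t]^d$ put $I=\{i:a_i=t\}$. For $y\in[t,\infty)^I$, let $a[y]$ be obtained from $a$ by replacing its coordinates in $I$ by those of $y$. Two tuples $a,a'\in[0,t]^d$ with the same set $I$ are \emph{separated} by $y$ if exactly one of $a[y]$, $a'[y]$ lies in $X$.

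Let $f(t)$ be the least $s\geq t$ such that any two tuples of $[0,t]^d$ that can be separated are separated by some $y$ with coordinates at most $s$. This function is definable. Applying the hypothesis to $t\mapsto\max_{t'\leq t}f(t')$, we find an integer $C$ with $f(t)\leq t+C$ for all $t$.

For $x\in\NN^d$, put $a=(\min(x_i,t))_i$ and define the \emph{state} of $x$ at time $t$ as
\[
s_t(x)=\Bigl(I,\ \bigl\{b\in[0,C]^I:\ a[(t+b_i)_{i\in I}]\in X\bigr\}\Bigr).
\]
There are finitely many states, and tuples $a,a'$ giving the same state at time $t$ cannot be separated. Consequently $s_{t+1}(x)$ is determined by $t$, $s_t(x)$ and $J_t(x)=\{i:x_i=t\}$. For fixed $s,J,s'$, the set of $t$ such that $(s_t(x),J_t(x),s_{t+1}(x))=(s,J,s')$ for some $x$ is definable, hence ultimately periodic. The state $s_0(x)$ does not depend on $x$, and $s_t(x)$ tells whether $x\in X$ once $t>\max_ix_i$.

It follows that a finite automaton reading $J_0(x)J_1(x)\cdots J_{\max_ix_i}(x)$ decides whether $x\in X$. The action of the $n$-th power of the letter $\emptyset$ on this automaton is ultimately periodic in $n$. So there are $N$ and $p$ such that membership in $X$ depends only on the order type of $(0,x_1,\dots,x_d)$ and on the differences between consecutive values, each known exactly if less than $N$ and modulo $p$ otherwise. These conditions are definable in $\Nmod$.
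\end{proof}

\begin{lemma}\label{lemma:monotone}
Let $f:\NN\to\NN$ be non-decreasing and unbounded. If $f(\NN)$ and $J=\{t:f(t)<f(t+1)\}$ are ultimately periodic, then there are $p,p'\geq1$ such that $f(t+p)=f(t)+p'$ for all large $t$.
\end{lemma}

\begin{proof}
The function $f$ is the composition of the counting function $t\mapsto|J\cap[0,t)|$ with the increasing enumeration of $f(\NN)$. Both have the stated property, which is preserved by composition.
\end{proof}

\subsection{From one dilation to addition}

The first two steps below show that a recognizable function almost commutes with the operation of appending a digit. For a dilation, this forces that operation to be almost linear. The last two steps follow the classical theory of Pisot bases: the finiteness of the set of carries \cite{Fro92,CCDO24} and the necessity of the Pisot condition \cite{BF94}.

\begin{prop}\label{prop:addition}
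Let $S$ have type $(D,\alpha)$. Suppose that some $S$-recognizable function satisfies $f(t)=\lambda t+O(1)$ for a real $\lambda>1$. Then addition is $S$-recognizable, $D=0$, and a power of $\alpha$ is a Pisot number.
\end{prop}

\begin{proof}
By (R3) there is $k$ with $V_S(n+k)\geq\lambda V_S(n)-O(1)$, so $\alpha>1$. After grouping, we may assume that $\mathcal A$ and an automaton $\mathcal B$ for the graph of $f$ are stable. For a live word $w$, put
\[
P(w)=\pos(w,1),\qquad \Delta(w)=\pos(w,2)-\alpha\pos(w,1).
\]

\emph{Step 1: $\Delta(w)=o(P(w))$ as $P(w)\to\infty$.}
Let $w$ have length $k\geq1$ and not begin with $\#$. Then $V_S(k)\leq P(w)<V_S(k+1)$. Since $u_q(m)/G(m)$ converges, $u_q(m+1)-\alpha u_q(m)=o(G(m))$ for every $q$. By \eqref{eq:digits}, $\Delta(w)$ is a sum of a bounded number of such terms for each $m\in[1,k]$. As $\alpha>1$, this sum is $o(G(k))$, uniformly in $w$.

\emph{Step 2: $\Delta$ is bounded.}
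Let $w$ be live and choose $t\in I(w,1)$. After adding leading symbols $\#$ to $w$, we have $f(t)\in I(w',1)$ for a live word $w'$ with $|w'|=|w|$. From the state reached by $(w,w')$, the automaton $\mathcal B$ accepts a word of length $1$. By stability it also accepts a word of length $2$. So for $n=1$ and for $n=2$, the function $f$ maps some element of $I(w,n)$ into $I(w',n)$. These intervals have bounded lengths, whence $\pos(w',n)=\lambda\pos(w,n)+O(1)$ for $n=1,2$. Therefore
\[
P(w')=\lambda P(w)+O(1),\qquad\Delta(w')=\lambda\Delta(w)+O(1),
\]
uniformly in $w$. Iterating, we get live words $w^{(i)}$ and a constant $C_0$, independent of $w$ and $i$, such that
\[
|P(w^{(i)})-\lambda^iP(w)|\leq C_0\lambda^i,\qquad|\Delta(w^{(i)})-\lambda^i\Delta(w)|\leq C_0\lambda^i .
\]
If $P(w)>C_0$, then $P(w^{(i)})\asymp\lambda^i$ as $i\to\infty$. Step 1 gives $\Delta(w^{(i)})=o(\lambda^i)$, so $|\Delta(w)|\leq C_0$. Up to leading symbols $\#$, only finitely many live words have $P(w)\leq C_0$.

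\emph{Step 3: positions are almost geometric.}
Let $w$ be live and let $c$ be the least digit such that $wc$ is live. By \eqref{eq:concat}, $\pos(w,n+1)=\pos(wc,n)$ for all $n\geq1$. By induction, each difference $\pos(w,n+1)-\alpha\pos(w,n)$ is a value of $\Delta$, so these differences are uniformly bounded. Hence $\ell(w)=\lim_n\alpha^{-n}\pos(w,n)$ exists, and there is $C$ such that
\begin{equation}\label{eq:geometric}
|\pos(w,n)-\ell(w)\alpha^n|\leq C\qquad\text{for all live } w \text{ and all } n\geq1 .
\end{equation}
A non-empty live word not beginning with $\#$ satisfies $\pos(w,n)\geq V_S(n)$. So $V_S(n)=O(\alpha^n)$, that is, $D=0$.

\emph{Step 4: addition.}
Let $(w_1,w_2,w_3)$ be words of equal length that can be extended, by words of some length $n\geq1$, to representations of a solution of $t_1+t_2=t_3$. The three words are live. Put
\[
\kappa(m)=\pos(w_1,m)+\pos(w_2,m)-\pos(w_3,m)\qquad(m\geq1).
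\]
The solution gives $|\kappa(n)|\leq2\max_qu_q(n)=O(\alpha^n)$. By \eqref{eq:geometric}, $\ell(w_1)+\ell(w_2)-\ell(w_3)$ is bounded independently of the triple. By \eqref{eq:geometric} again, $|\kappa(m)|\leq C_1\alpha^m$ for all $m\geq1$, with $C_1$ independent of the triple.

By \eqref{eq:digits}, the integer sequence $\kappa$ satisfies the linear recurrence given by the characteristic polynomial of the matrix of $\mathcal A$. It is thus determined by a fixed number of initial terms, so only finitely many sequences $\kappa$ occur. The integer represented by $w_is$ is $\pos(w_i,|s|)$ plus the rank of $s$ among the words of length $|s|$ accepted from $q(w_i)$. Hence the set of non-empty continuations of $(w_1,w_2,w_3)$ into a solution depends only on $\kappa$ and the three states $q(w_i)$. The language of addition therefore has finitely many left quotients, and it is regular.

\emph{Step 5: the algebraic integer $\alpha$ is a Pisot number.}
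Suppose that $\alpha'\neq\alpha$ is a conjugate with $|\alpha'|\geq1$, and denote by a prime the corresponding embedding of $\mathbb Q(\alpha)$. Let $w$ be live. For large $n$, the integer linear recurrence sequence $\pos(w,n)$ is an exponential polynomial. By \eqref{eq:geometric}, the coefficient of $\alpha^n$ in it is the constant $\ell(w)$. So $\ell(w)\in\mathbb Q(\alpha)$, and the coefficient of $\alpha'^n$ is $\ell(w)'$. The bound \eqref{eq:geometric} also gives $|\ell(w)'|\leq C$. Indeed, this coefficient vanishes if $|\alpha'|>1$, and it is the Ces\`aro limit of $\alpha'^{-n}(\pos(w,n)-\ell(w)\alpha^n)$ if $|\alpha'|=1$.

Choose $w$ such that $q=q(w)$ lies in a component of eigenvalue $\alpha$. Let $v_0<v_1$ label two loops at $q$ of the same length $h$. By \eqref{eq:concat}, there are $s_0,s_1\in\mathbb Q(\alpha)$ such that $\ell(\tilde wv_i)=\alpha^h\ell(\tilde w)+s_i$ whenever $q(\tilde w)=q$. Moreover $s=s_1-s_0\geq\lim_n\alpha^{-n}u_q(n)>0$. For all $\varepsilon_0,\dots,\varepsilon_{k-1}\in\{0,1\}$ we obtain
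\[
\ell(wv_{\varepsilon_{k-1}}\cdots v_{\varepsilon_0})-\ell(wv_0^k)=s\sum_{j<k}\varepsilon_j\alpha^{hj},
\qquad\text{hence}\qquad
\Bigl|s'\sum_{j<k}\varepsilon_j\alpha'^{hj}\Bigr|\leq2C .
\]
But at least $k/4$ of the numbers $\alpha'^{hj}$, $j<k$, lie in one quadrant, and their sum has modulus at least $k/(4\sqrt2)$. For large $k$ this is a contradiction.
\end{proof}

\subsection{End of the proof}

The reduction to dimension one needs no assumption on growth.

\begin{theo}\label{theo:transfer}
Let $S$ and $T$ be abstract numeration systems such that every subset of $\NN$ recognizable in both is ultimately periodic. Then the sets recognizable in both systems, in every dimension, are those described in (1) and (2) of Theorem \ref{theo:main}.
\end{theo}

\begin{proof}
Let $\mathcal M$ be the structure on $\NN$ formed by all relations recognizable in both systems. By (R1), every relation definable in $\mathcal M$ is one of them. If addition is among them, so are all semilinear sets, and Theorem \ref{theo:MV} shows that there are no others.

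Suppose that it is not. Let $f$ be a definable non-decreasing unbounded function. By Lemma \ref{lemma:monotone}, $f(t)=\lambda t+O(1)$ for some $\lambda>0$. If $\lambda>1$, Proposition \ref{prop:addition} would make addition recognizable in both systems. So $f(t)\leq t+O(1)$, and Proposition \ref{prop:order} shows that all relations of $\mathcal M$ are definable in $\Nmod$. The converse is (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Theorem \ref{theo:one} and Section \ref{subsec:dictionary}, independent systems satisfy the hypothesis of Theorem \ref{theo:transfer}. The last assertion is Proposition \ref{prop:addition} for $f(t)=2t$.
\end{proof}

\subsection{The hypothesis is optimal}\label{subsec:optimal}

Let $S$ be any system whose type $(D,\alpha)$ is not the linear type $(1,1)$, and let $\alpha^k=\beta^l$. In the words of $S^{(k)}$, insert $l-1$ copies of a new digit after each digit. This gives a system $T$ of type $(D,\beta)$ with the same recognizable sets as $S$. Among them is $\{V_S(n):n\in\NN\}$, which is represented by the first word of each length. It is infinite and has density zero, so it is not ultimately periodic. Thus, linear growth aside, the conclusion of Theorem \ref{theo:main} fails for some pair of systems whenever the two growth types are dependent.

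Both cases of Theorem \ref{theo:main} occur. Integer bases give the first. For the second, take base $2$ and the system of $a\mapsto abbb$, $b\mapsto a$. No power of its eigenvalue $(1+\sqrt{13})/2$ is a Pisot number.

\subsection{For one system in each coordinate}

A set $X\subset\NN^d$ is \emph{$(S_1,\dots,S_d)$-recognizable} if it is recognized by an automaton when its $i$-th coordinate is written in $S_i$. This is the natural setting for $d$-dimensional substitutions that expand each direction by its own rule. When all directions follow the same rule, one has the shape-symmetric substitutions of \cite{CKR10}.

\begin{theo}\label{theo:mixed}
Suppose that $S_i$ and $T_i$ are independent for each $i\in\{1,\dots,d\}$. If $X\subset\NN^d$ is both $(S_1,\dots,S_d)$-recognizable and $(T_1,\dots,T_d)$-recognizable, then $X$ is semilinear.
\end{theo}

\begin{proof}
We use induction on $d$. Take $d$ copies $\NN_1,\dots,\NN_d$ of $\NN$. Let $\mathcal C$ be the class of relations on products of these copies that are recognizable both when each $\NN_i$ is written in $S_i$ and when each $\NN_i$ is written in $T_i$. It is closed under first-order definitions. By Theorem \ref{theo:main}, its relations involving only one copy are semilinear.

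Say that $i$ and $j$ are \emph{linked} if $\mathcal C$ contains an unbounded function $f:\NN_i\to\NN_j$. Taking its running maximum, we may assume that $f$ is non-decreasing. By Lemma \ref{lemma:monotone} it is then semilinear, with fibres of bounded size. Composition and the function $t'\mapsto\min\{t:f(t)\geq t'\}$ show that being linked is an equivalence relation. Let $I$ be the class of $1$, and choose such a function $f_i:\NN_i\to\NN_1$ for each $i\in I$.

Suppose first that $I=\{1,\dots,d\}$. Sorting integers by their rank in their fibre, we partition $\NN_i$ into finitely many sets of $\mathcal C$ on which $f_i$ is injective. Let $B$ be a product of such sets, one for each $i$, and let $F=f_1\times\cdots\times f_d$. The set $F(X\cap B)\subset\NN_1^d$ belongs to $\mathcal C$, so it is semilinear. Hence so is $X\cap B=B\cap F^{-1}(F(X\cap B))$, and so is $X$.

Otherwise, write points as $(a,b)$, where $a$ collects the coordinates in $I$, and let $X_a=\{b:(a,b)\in X\}$. Let $g(a,a')$ be the lexicographically least element of the symmetric difference of $X_a$ and $X_{a'}$, or $0$ if there is none. For $j\notin I$, the function
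\[
t\longmapsto\max\bigl(\{0\}\cup\{g_j(a,a'):\ f_i(a_i)\leq t\text{ and }f_i(a'_i)\leq t\text{ for all }i\in I\}\bigr)
\]
from $\NN_1$ to $\NN_j$ belongs to $\mathcal C$, so it is bounded. Thus the sections $X_a$ are determined by their traces on a fixed finite box, and there are only finitely many of them. So $X$ is a finite union of products $\{a:X_a=Y\}\times Y$. Both factors belong to $\mathcal C$, and they are semilinear by induction.
\end{proof}

\end{document}
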